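\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\numberwithin{equation}{section}

\title[The exponent $5/2$ for approximate catalytic equations]{The exponent $5/2$ for catalytic equations that hold only approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive non-linear equations with one catalytic variable lead to asymptotics of the form $c\,n^{-5/2}\gamma^n$. We show that this law does not require the equation to hold exactly. It persists, for equations of any order, if the recurrence for the coefficient of $z^nu^p$ is multiplied by an arbitrary positive factor between $1-(3/2+o(1))/n$ and $1+O(1/n)$. The solutions are then in general not algebraic. The constant $3/2$ is best possible, and the upper bound is best possible up to a factor $\log^3 n$. No connectivity or aperiodicity is assumed. We only need that the series in question is not determined by a finite subsystem, and for exact equations this is also necessary.
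\end{abstract}

\maketitle

\section{Introduction}

The number of rooted planar maps with $n$ edges is asymptotically $(2/\sqrt\pi)\,n^{-5/2}12^n$, by a formula of Tutte \cite{Tutte}. Many other families of maps obey a law
\begin{equation}\label{law}
c\, n^{-5/2}\gamma^n
\end{equation}
with the same exponent. These families can be decomposed by deleting the root edge, provided that an auxiliary parameter, such as the degree of the root face, is recorded by a \emph{catalytic} variable $u$. The result is typically an equation $M=\cR(M)$ for a series $M(z,u)=\sum_p M_p(z)u^p=\sum_{n,p}M_{n,p}z^nu^p$, where
\begin{equation}\label{defR}
\cR(M)=F_0(u)+zQ(M,\Delta M,\dots,\Delta^kM,z,u),\qquad \Delta M=\frac{M(z,u)-M(z,0)}{u}.
\end{equation}
Throughout, $k\ge1$, and $F_0$ and $Q(\alpha_0,\dots,\alpha_k,z,u)$ are polynomials with non-negative coefficients. We call $Q$ \emph{non-linear} if its total degree in $\alpha_0,\dots,\alpha_k$ is at least two.

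Bousquet-M\'elou and Jehanne \cite{BMJ} proved that the solution of $M=\cR(M)$ is algebraic. Drmota, Noy and Yu \cite{DNY} proved that for $k=1$ and non-linear $Q$ the coefficients of $M_0$ obey \eqref{law}, under some non-degeneracy conditions; see also Schaeffer \cite{Sch}. Drmota and Hainzl treated $k=2$ under an extra hypothesis \cite{DH}, and small perturbations of first order equations by terms of higher order \cite{DH2}. Contat and Curien \cite{CC} obtained \eqref{law} for all $k$, assuming connectivity and aperiodicity. Linear equations and systems have other exponents \cite{DNY,BD2}.

These results concern series that satisfy the equation exactly, and their proofs rely on the resulting Puiseux expansions. Here we ask how accurately the equation has to hold. Given positive numbers $a_{n,p}$, which we call \emph{weights}, we define $M$ by the recurrence
\begin{equation}\label{main}
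\boxed{M_{n,p}=a_{n,p}\,[z^nu^p]\,\cR(M)}.
\end{equation}
We use the two conditions
\begin{gather}
|a_{n,p}-1|\le \frac{C}{n+1}\quad\text{for some $C$ and all $n,p$},\tag{A}\label{A}\\
\liminf_{n\to\infty}\ \inf_p\ n\,(a_{n,p}-1)\ge-\frac32.\tag{B}\label{B}
\end{gather}
No regularity in $n$ or $p$ is required. The weights act at every level of the recursion, so in general they change the exponential growth rate.

There is one degenerate situation. Extracting the coefficients of $u^p$ turns $M=\cR(M)$ into an infinite system for the $M_p(z)$. Discard the terms of this system that vanish because they contain a factor $M_q=0$. We call the index $p$ \emph{essential} if $M_p$ then depends, directly or indirectly, on infinitely many $M_q$. If $p$ is not essential and all weights equal $1$, then $M_p$ is a component of a finite positive polynomial system. By Banderier and Drmota \cite{BD}, the exponent $-5/2$ cannot occur for such a system, even along a residue class.

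The dominant singularity is located with the help of the series
\[
A_j(z,u)=zQ_{\alpha_j}(M,\Delta M,\dots,\Delta^kM,z,u),\qquad \ph(z,u)=\sum_{j=0}^kA_j(z,u)u^{-j}.
\]

\begin{prop}\label{P1}
Suppose that $Q$ is non-linear, that some index is essential, and that \eqref{A} holds. Then there is a largest $z_0>0$ such that $\ph(z_0,u_0)\le1$ for some $u_0>0$. This $u_0$ is unique, and
\[
M(z_0,u_0)<\infty,\qquad \ph(z_0,u_0)=1,\qquad \ph_u(z_0,u_0)=0.
\]
\end{prop}

Our main result is the following.

\begin{theo}\label{T1}
Suppose that $Q$ is non-linear and that the weights satisfy \eqref{A} and \eqref{B}. Let $M$ be the solution of \eqref{main} and let $p$ be essential. Then, as $z\to z_0$ in $|z|\le z_0$,
\begin{equation}\label{sing}
M_p(z)=m_0+m_2(1-z/z_0)+m_3(1-z/z_0)^{3/2}+o\big(|1-z/z_0|^{3/2}\big)
\end{equation}
with $m_3>0$. Moreover, there are an integer $b\ge1$, independent of $p$, and a residue class $r_p$ modulo $b$ such that
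\begin{equation}\label{coef}
M_{n,p}\sim\frac{3b\,m_3}{4\sqrt\pi}\,n^{-5/2}z_0^{-n}\qquad(n\equiv r_p \bmod b,\ n\to\infty).
\end{equation}
Outside this class $M_{n,p}z_0^n$ is exponentially small.
\end{theo}

The assumptions of \cite{CC} make the index $0$ essential. So do those of the asymptotic formula in \cite{DNY}, as soon as $M$ depends on $u$. Hence the case $a_{n,p}=1$ contains the first order asymptotics of both papers, although not the error term $O(1/n)$ of \cite{DNY}. It also shows that for an exact non-linear equation, $M_p$ has the exponent $5/2$ if and only if $p$ is essential.

Without \eqref{B} we still have a dichotomy.

\begin{prop}\label{P2}
Assume the hypotheses of Proposition~\ref{P1}. If $M_z(z_0,u_0)=\infty$, then the conclusions of Theorem~\ref{T1} hold for every essential $p$. Otherwise $\sum_n n^2M_{n,p}z_0^n<\infty$ for every $p$.
\end{prop}

The next theorem shows that the constant in \eqref{B} is optimal, and that the upper bound in \eqref{A} is optimal up to a logarithmic factor. We do not know whether a smaller unbounded factor could be allowed.

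\begin{theo}\label{T2}
In each of the following two cases there is a recurrence \eqref{main} with $k=1$, $Q$ non-linear and $0$ essential, such that $M_0$ has a finite second derivative at its radius of convergence:
\begin{enumerate}
\item[(a)] $a_{n,p}=1-\kappa/n+O(n^{-2})$, for any prescribed $\kappa>3/2$;
\item[(b)] $1\le a_{n,p}\le 1+O(n^{-1}\log^3n)$.
\end{enumerate}
In particular, \eqref{law} fails for these recurrences.
\end{theo}

We take several tools from earlier work. The roots of $1-\ph$ are the basis of \cite{BMJ}. The local reduction of the equation to a square is used in \cite{DNY}, and differentiation with respect to $z$ in \cite{DH}. The centred random walk behind the equation is, up to a change of sign, that of \cite{CC}, which generalises a walk studied by Budd \cite{Budd}. What has to be replaced is the existence of singular expansions. We show that the two coefficients which describe a cusp satisfy differential inequalities that prevent them from degenerating. The coefficients $M_{n,p}$ are then extracted without leaving the disc of convergence.

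Section~\ref{S2} contains examples. Proposition~\ref{P1} is proved in Section~\ref{S3}, Proposition~\ref{P2} and Theorem~\ref{T1} in Section~\ref{S4}, and Theorem~\ref{T2} in Section~\ref{S5}.

\section{Examples}\label{S2}

\begin{ex}[Hook length weights]
Count planar maps by edges, and let $1+u$ mark the degree of the root face. Tutte's decomposition gives
\[
F_0=1,\qquad Q=(1+u)^2\alpha_0^2+(1+u)(\alpha_0+\alpha_1),
\]
and every index is essential. If the decomposition is carried out to the end, each edge $e$ is at some stage the root of a submap. Let $n(e)$ be the number of edges of this submap. By Theorem~\ref{T1}, the sum of
\[
\prod_e\Big(1+\frac1{n(e)}\Big)^{x}
\]
over all maps with $n$ edges obeys \eqref{law} for every $x\ge-3/2$. For $x=1$ these are the weights of Postnikov's hook length formula for binary trees \cite{Pos}. In the same way, the weights $1+x/n$ with $x>-1$ give \eqref{law} for the differential equation $z\partial_zM=(z\partial_z+x)\big(zQ(M,\Delta M,z,u)\big)$ with $M(0,u)=1$.
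\end{ex}

\begin{ex}[Arbitrary weights on submaps]
Give each submap $\mathfrak m$ with $n\ge1$ edges that appears in this decomposition an arbitrary positive weight $a(\mathfrak m)$ between $1-3/(2n)$ and $1+C/n$. Then \eqref{main} holds, with $a_{n,p}$ an average of such numbers, so \eqref{law} holds again. Already the choices $a(\mathfrak m)\in\{1,1+1/n\}$ give uncountably many series $M_0$ with rational coefficients. All but countably many of them are transcendental.
\end{ex}

\begin{ex}[Exact equations]
For $M=u+z(uM^2+\Delta^2M)$ the series $M_p$ with even $p$ vanish, so the system is not strongly connected. Every odd index is essential, and Theorem~\ref{T1} applies with $b=2$. For $M=1+z(u+M^2+u\Delta M)$ no index is essential. Here $M_0=1+zM_0^2$, and the exponent is $3/2$.
\end{ex}

\section{Proof of Proposition~\ref{P1}}\label{S3}

We write $\theta=z\partial_z$ and $X_q=[u^q]X$. The relation $X\preceq X'$ means that $X'-X$ has non-negative coefficients. The symbols $\lesssim$ and $\asymp$ hide positive constants, which may depend on the recurrence and on fixed indices.

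\subsection{Trees}
Regard each monomial $z^cu^e\alpha_{j_1}\cdots\alpha_{j_m}$ of $F_0+zQ$ as a type of vertex with $m$ ordered children. If the children have sizes $n_i$ and labels $p_i\ge j_i$, then the vertex has \emph{size} $n=c+\sum n_i$ and \emph{label} $p=e+\sum(p_i-j_i)$. Its weight is $a_{n,p}$ times the coefficient of the monomial, and the weight of a tree is the product over its vertices. Then $M_{n,p}$ is the total weight of the trees whose root has size $n$ and label $p$. An index $p$ is essential if and only if the trees with root label $p$ contain arbitrarily large labels.

Since $c\ge1$ whenever $m\ge1$, we always have $p\lesssim n+1$. By \eqref{A}, the weights that occur are therefore bounded away from $0$ and $\infty$, and
\begin{equation}\label{defB}
B:=M-\cR(M)\quad\text{satisfies}\quad |B_{n,p}|\le C\,\frac{M_{n,p}}{n+1}\quad\text{for all }n,p.
\end{equation}

We call the exponent pairs of $\ph$ \emph{steps}. They are the possible changes of size and label from a child to its parent, and each of them increases the size. As some index is essential, the labels are unbounded and some step decreases the label. As $Q$ is non-linear,
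\begin{equation}\label{phiM}
\ph\succeq c\,z^{n'}u^{e'}\Delta^kM
\end{equation}
for some $c>0$ and integers $n',e'$. In particular, steps can increase the label by arbitrarily large amounts.

\subsection{The critical point}\label{crit}
Let $M^N$ be the part of $M$ with $n\le N$. Let $\ph_N$ be the series $\ph$ formed with $M^N$ in place of $M$, and let $R_N$ be the part of $\cR(M^N)$ with $n>N$. These are Laurent polynomials.

\begin{lemma}\label{L1}
Let $z$, $u$, $1/u$, $M^N(z,u)$ and the coefficients of $Q$ be at most $C_1$. There is $c_1>0$, depending only on $C_1$, $k$ and $\deg Q$, with the following property. If $0<\tau\le1$ and
\[
\ph_N(z,u)\le1-\tau,\qquad R_N(z,u)\le c_1\tau^2,\qquad a_{n,p}\le1+\tau/4\quad(n>N),
\]
then $M(z,u)<\infty$.
\end{lemma}

\begin{proof}
Put $x_m=(M^m-M^N)(z,u)$ for $m\ge N$. We expand $\cR$ around $M^N$ and use $\Delta^jX\preceq u^{-j}X$ for $X\succeq0$. As long as $x_m\le1$, this gives
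\[
x_{m+1}\le(1+\tau/4)\big(R_N+(1-\tau)x_m+C_2x_m^2\big)
\]
with a constant $C_2\ge1$. For $c_1=1/(16C_2)$, induction yields $x_m\le\tau/(4C_2)$.
\end{proof}

Let $\mathcal K$ be the set of $(z,u)\in(0,\infty)^2$ with $\ph(z,u)\le1$. It contains $(z,1)$ for small $z$, since $M(z,1)$ is majorised by the solution of $x=C(F_0(1)+zQ(x,\dots,x,z,1))$.

We claim that $M$ converges on $\mathcal K$. For the labels $p\ge k$ this follows from \eqref{phiM}. Let $x_N$ be the sum of $M_{n,p}z^nu^p$ over $n\le N$ and $p<k$. The steps that increase the label by at least $k$ contribute some $\eps>0$ to $\ph(z,u)$, and they cannot lead to a label below $k$. Since $a_{n,p}\le1+\eps$ for large $n$, we get $x_N\le C+(1+\eps)(1-\eps)x_N$. This proves the claim.

The set $\mathcal K$ is closed by Fatou's lemma. Its part with $z\ge z'$ is compact for each $z'>0$, because the label changes have both signs. So $z_0$ exists. Suppose that $\ph(z,u)<1$. Then $R_N(z,u)\to0$, and Lemma~\ref{L1} applies, with one large $N$, in a neighbourhood of $(z,u)$. Hence $\ph$ is finite and continuous there, and $z<z_0$. It follows that $\ph(z_0,u)\ge1$ for all $u$. By strict convexity in $\log u$, equality holds at a single point $u_0$.

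We now make two reductions, which stay in force until the end of Section~\ref{S4}. First, we rescale $z$ and $u$ so that $z_0=u_0=1$. This changes neither the form of \eqref{main} nor the weights.

Second, let $\Lambda\subseteq\Z^2$ be the group generated by the steps. It has rank two. The pairs (size, label) of all vertices of a tree lie in one coset of $\Lambda$. By \eqref{phiM}, all trees with root label at least $k$ lie in the same coset $\Lambda_0$. A tree that can be a child of a vertex with $m\ge2$ also lies in $\Lambda_0$, since exchanging it for a tree with a large label turns one step into another. So the trees outside $\Lambda_0$ are paths, and they do not contribute to the $A_j$. The vertex types with $m=1$ contribute to $\ph$ a Laurent polynomial whose value at $(1,1)$ is less than $1$. As $a_{n,p}\to1$, the generating function of these paths converges at $(z,1)$ for some $z>1$. We remove them by deleting the leaf types outside $\Lambda_0$, which affects none of our statements. Thus we may assume that $M$ is supported on $\Lambda_0$.

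Define $b$ by $\Lambda\cap(\Z\times\{0\})=b\Z\times\{0\}$. Then each $M_p$ is supported on one residue class $r_p$ modulo $b$.

\subsection{The linearised equation}
Since $\ph(1,1)=1$, we can define a random triple $(J,\zeta,\xi)$ by
\[
\mathbb P(J=j,\ \zeta=n,\ \xi=r-j)=[z^nu^r]A_j .
\]
Then $\ph=\E[z^\zeta u^\xi]$, $\zeta\ge1$ and $\xi\ge-k$. The function $\psi(\lambda)=\E e^{-\lambda\xi}-1$ is non-negative, so $\E\xi\le0$. Hence $\sum pM_{n,p}<\infty$ by \eqref{phiM}.

Consider the Markov chain on the labels that moves from $q$ to $q+\xi$ if $J\le q$, and is killed otherwise. It corresponds to the operator
\[
L=\sum_jA_j\Delta^j,\qquad Lu^q=\E[z^\zeta u^{q+\xi};J\le q].
\]
Put $G_z(q,p)=[u^p]\sum_{m\ge0}L^mu^q$. Repeating a decreasing step kills the chain, so every state is transient and
\begin{equation}\label{Gb}
|G_z(q,p)|\le G_1(p,p)<\infty\qquad(|z|\le1).
\end{equation}

Differentiating $M=\cR(M)+B$ gives $\theta^iM=L\theta^iM+\sigma^{(i)}$, where
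\[
\sigma^{(1)}=zQ+z^2Q_z+\theta B,\qquad \sigma^{(i+1)}=\theta\sigma^{(i)}+\sum_j(\theta A_j)\Delta^j\theta^iM .
\]
We use this equation in the two forms
\begin{align}
\theta^iM_p(z)&=\sum_qG_z(q,p)\,\sigma^{(i)}_q(z),\label{green}\\
(1-\ph)\,\theta^iM&=\sigma^{(i)}-\sum_jA_j\sum_{q<j}u^{q-j}\,\theta^iM_q .\label{kernel}
\end{align}
By \eqref{defB} we have $\pm\sigma^{(1)}\preceq CM$. So \eqref{Gb} and \eqref{green} give
\begin{equation}\label{C1}
\theta M_p(1)<\infty\quad\text{for every }p.
\end{equation}

From now on $z=e^{-\mu}$ and $u=e^{-\lambda}$. Unless stated otherwise, $\mu$ is positive and small. Put
\[
f_r(\mu)=\sum_{n,p}p^rM_{n,p}e^{-\mu n},\qquad g(\mu)=1-\ph(z,1),\qquad T(\mu)=f_1(0)-f_1(\mu).
\]
The series $\ph$ is a polynomial with non-negative coefficients in $z$, $u^{\pm1}$ and the $\Delta^jM$. Together with \eqref{phiM}, \eqref{C1} and the subadditivity of $1-e^{-x}$, this gives
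\begin{equation}\label{comp}
\mu\lesssim g\asymp f_0(0)-f_0(\mu)\lesssim T,\qquad \E[|\xi|(1-z^\zeta)]\lesssim T.
\end{equation}

By convexity there is a unique $s=s(\mu)>0$ with $\ph(z,e^{-s})=1$. It increases with $\mu$, and
\begin{equation}\label{sg}
|\E\xi|\,s+s^2\lesssim\psi(s)=\E[(1-z^\zeta)e^{-s\xi}]\le e^{ks}g .
\end{equation}
For $i=1$ the right hand side of \eqref{kernel} is Lipschitz in $u$, uniformly in $z$, and vanishes at $u=e^{-s}$. Hence
\begin{equation}\label{gs}
g\cdot\theta M(z,1)\lesssim s .
\end{equation}
Since $\theta M(z,1)=-f_0'(\mu)$, we can integrate this using \eqref{comp}. With \eqref{sg} we obtain
\begin{equation}\label{g23}
g^2\lesssim\mu s,\qquad g\lesssim\mu^{2/3}.
\end{equation}

\subsection{The drift vanishes}
Suppose that $\E\xi<0$. Then $s\lesssim g$ by \eqref{sg}, so $\theta M(1,1)<\infty$ by \eqref{gs}.

A tree of size $n$ whose root has children of sizes $n_i$ contributes to $R_N$ only if $\max n_i\le N<n$. The number of such $N$ is at most a constant plus the sum of the sizes of the children other than a largest one. If $N\ge N_0$, then $\max n_i\ge cN_0$. Therefore
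\[
\sum_{N_0\le N<2N_0}R_N(1,1)\lesssim\big(1+\theta M(1,1)\big)\sum_{n\ge cN_0}\sum_pM_{n,p}=o(1/N_0).
\]
So $R_N(1,1)=o(N^{-2})$ along a subsequence.

Take $u=e^{t}$ with $t=K/N$, where $K$ is a large constant. All exponents of $u$ in $M^N$, $\ph_N$ and $R_N$ are at most $CN$. Thus $M^N(1,e^t)$ is bounded, and $R_N(1,e^t)=o(t^2)$ along the subsequence. By dominated convergence,
\[
\ph_N(1,e^t)\le1+\E[e^{t\xi}-1;\ \xi\le CN]=1+t(\E\xi+o(1)).
\]
Lemma~\ref{L1} applies with $\tau=t|\E\xi|/2$; its condition on the weights holds if $K$ is large. So $\ph(1,u)$ is analytic at $u=1$, with a negative derivative. This contradicts $\ph(1,u)\ge1$. Hence $\E\xi=0$, and Proposition~\ref{P1} is proved. \qed

\section{Proofs of Proposition~\ref{P2} and Theorem~\ref{T1}}\label{S4}

If $\theta M(1,1)<\infty$, then the coefficients of $\sigma^{(2)}$ are absolutely summable, and $\theta^2M_p(1)<\infty$ by \eqref{Gb} and \eqref{green}. This is the second case of Proposition~\ref{P2}. After some preparations, we treat the first case in Sections~\ref{cusp}--\ref{extract}. In Section~\ref{excl} we show that \eqref{B} excludes the second case.

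\subsection{Two identities}
Replace $M$ by $x$ and $\Delta^jM$ by $u^{-j}(x-\sum_{q<j}y_qu^q)$ in $\cR(M)-M$, and call the result $P(x,y,z,u)$. For $x=M(z,u)$ and $y=y(z)=(M_0(z),\dots,M_{k-1}(z))$ we have $P=-B$ and $P_x=\ph-1$. At $z=u=1$ this gives $P_x=0$, while $P_{xx}>0$ because $Q$ is non-linear. Expanding around the zero of $P_x$, we can write locally
\[
P=\Xi(x,y,z,u)^2-H(y,z,u),
\]
with real analytic functions $\Xi$ and $H$ such that $\Xi=0$ and $\Xi_x>0$ at the base point. Put $Y(\mu,\lambda)=\Xi(M(z,u),y(z),z,u)$. Then
\begin{equation}\label{square}
Y^2=D:=H(y(z),z,u)-B(z,u),\qquad \ph-1=2\,\Xi_xY
\end{equation}
for small complex $\mu,\lambda$ with non-negative real parts.

Fix a small $\mu_0$. For $0<\mu\le\mu_0$ these functions are analytic at $\lambda=0$, since $p\lesssim n+1$. Put $Y_r(\mu)=(-\partial_\lambda)^rY(\mu,0)$, and define $D_r$ in the same way. Then
\begin{equation}\label{Yr}
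-Y_0\asymp g,\qquad -C\le Y_1\le Cg,\qquad Y_r=\Xi_xf_r+O\big(f_r^{(r-2)/(r-1)}\big)\quad(r\ge2).
\end{equation}
Indeed, $f_1$ is bounded, and $2\Xi_xY_1+O(g)=\E[\xi z^\zeta]=-\E[\xi(1-z^\zeta)]\le kg$. The last formula follows from the chain rule and H\"older's inequality $f_i\lesssim f_r^{(i-1)/(r-1)}$ for $1\le i\le r$. From \eqref{defB} and \eqref{C1} we get
\begin{equation}\label{Dr}
|D_r(\mu)|\le C_r+C\int_\mu^{\mu_0}f_r(\nu)\,d\nu,\qquad |D_r'(\mu)|\lesssim f_r(\mu),
\end{equation}
where $C$ does not depend on $r$. The first identity is Leibniz's rule for \eqref{square}:
\begin{equation}\label{leib}
2|Y_0|Y_r=-D_r+\sum_{i=1}^{r-1}\binom riY_iY_{r-i}.
\end{equation}
By \eqref{Yr}, its outer terms satisfy
\begin{equation}\label{outer}
Y_1Y_{r-1}\le C_r(gf_{r-1}+1)\qquad(r\ge3).
\end{equation}

For the second identity, start the chain at $q$ and let $h(q)$ be the limit of its expected position after $m$ steps, counted as $0$ once it has been killed. The expected change in one step vanishes at all states $q\ge k$. So by \eqref{Gb} the limit exists, and
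\[
0\le h(q)=q+O(1),\qquad \E[h(q+\xi);J\le q]=h(q).
\]
By transience, $h(q)=0$ if the chain cannot reach a state $q'\ge k$ from $q$. Write $\langle h,X\rangle=\sum_qh(q)X_q(z)$. If $X\succeq0$ and $\sum_q(q+1)X_q(z)<\infty$, then by \eqref{comp}
\begin{equation}\label{pair}
\begin{split}
0\le\langle h,X-LX\rangle&=\sum_qX_q(z)\,\E[(1-z^\zeta)h(q+\xi);J\le q]\\
&\lesssim g\sum_q(q+1)X_q(z)+T\sum_qX_q(z).
\end{split}
\end{equation}
We apply this to $X=\theta M$ and put $\Phi(\mu)=\langle h,\sigma^{(1)}\rangle$. Then
\begin{equation}\label{Phi}
gT'\lesssim\Phi\lesssim gT/\mu,\qquad |\Phi'|\lesssim T'.
\end{equation}
To see this, note that $T'=\sum_qq\,\theta M_q(z)$. By \eqref{C1}, omitting finitely many $q$ changes this sum by at most a constant factor. For large $q$ we have $h(q+\xi)\ge q/2$, which gives the lower bound. The upper bound follows from the concavity of $T$ and $-f_0$. The bound for $\Phi'$ follows from $\pm\sigma^{(1)}\preceq CM$.

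\subsection{The cusp does not degenerate}\label{cusp}
Until the end of Section~\ref{extract} we assume that $\theta M(1,1)=\infty$.

\begin{lemma}\label{L2}
There are $c_3,s_0>0$ such that $s\sim s_0\sqrt\mu$ and
\begin{equation}\label{Dexp}
D(\mu,\lambda)=D(\mu,0)+c_3(\lambda^3-3s_0^2\mu\lambda)+o(|\lambda|^3+|\mu\lambda|)
\end{equation}
as $\mu,\lambda\to0$ in the closed right half-plane. Moreover $D(0,0)=D_\mu(0,0)=0$, and for real arguments $g\lesssim\mu^{3/4}$ and $\psi(\lambda)\lesssim\lambda^{3/2}$.
\end{lemma}

\begin{proof}
Put
\[
I(\mu)=1+\int_\mu^{\mu_0}f_3(\nu)\,d\nu,\qquad W(\mu)=\int_\mu^{\mu_0}\frac{d\nu}{g(\nu)} .
\]
From \eqref{Yr}--\eqref{outer} with $r=3$ we get $gf_3\lesssim I+gf_2$. As $f_2\lesssim f_3^{1/2}$, it follows that $gf_3\lesssim I$. Together with \eqref{Phi}, this shows that the logarithmic derivatives of $I$ and $\Phi$ are $O(1/g)$. Hence
\begin{equation}\label{gron}
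\log I+|\log\Phi|\lesssim1+W .
\end{equation}
Our assumption means that $g/\mu\to\infty$. So $W=o(\log(1/\mu))$, and both $I$ and $\Phi$ are $\mu^{o(1)}$.

H\"older's inequality and the bound $x^{3/2}e^{-x}\lesssim1-e^{-x}$ give
\begin{equation}\label{Tp}
T'\le f_3^{1/3}\Big(\sum n^{3/2}M_{n,p}e^{-\mu n}\Big)^{2/3}\lesssim\frac{(g^2f_3)^{1/3}}{\mu}\lesssim\frac{(gI)^{1/3}}{\mu}.
\end{equation}
The function $g$ increases, and $g^{1/12}I^{1/3}/\mu$ is integrable at $0$ by \eqref{g23}. So $T\lesssim g^{1/4}$. Now \eqref{Phi} yields $g\ge\mu^{4/5+o(1)}$, and therefore $W$ is bounded. By \eqref{gron},
\begin{equation}\label{IPhi}
I\lesssim1,\qquad \Phi\asymp1 .
\end{equation}

Next, $f_2(0)=\infty$. Otherwise the Cauchy--Schwarz inequality would give $T=o(g^{1/2})$, and then $\Phi=o(g^{3/2}/\mu)=o(1)$ by \eqref{g23}. Thus $f_2\to\infty$ and $f_2=o(f_3)$, and $Y_2>0$ for small $\mu$. Consequently
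\[
-D_3=2|Y_0|Y_3-6Y_1Y_2\gtrsim gf_3
\]
for small $\mu$. By \eqref{Dr}, the logarithmic derivative of $-D_3$ is $O(1/g)$, which is integrable. So $-D_3$ has a limit $6c_3>0$ as $\mu\to0$.

By \eqref{defB} and \eqref{IPhi}, the sum $\sum(n+np+p^3)|B_{n,p}|$ is finite. With \eqref{C1}, this shows that $D_\mu$, $D_{\mu\lambda}$ and $D_{\lambda\lambda\lambda}$ are continuous up to the boundary. For real $\lambda$ we have $D(0,\lambda)\asymp\psi(\lambda)^2=o(\lambda^2)$. Hence $D(0,\lambda)\sim c_3\lambda^3$, and $\psi\lesssim\lambda^{3/2}$.

At $(\mu,s)$ we have $Y=0$, so $D=D_\mu=D_\lambda=0$ there. This gives $D_\mu(0,0)=0$ and
\[
0=D_\lambda(\mu,s)=(3c_3+o(1))s^2+(D_{\mu\lambda}(0,0)+o(1))\mu .
\]
Thus $s^2/\mu$ has a limit $s_0^2\ge0$, and $D_{\mu\lambda}(0,0)=-3c_3s_0^2$. This proves \eqref{Dexp}, and $g\lesssim\mu^{3/4}$ follows from \eqref{g23}. If $s_0$ were $0$, then $g=o(\mu^{3/4})$, and $T=o(\mu^{1/4})$ by \eqref{Tp}. Then \eqref{Phi} would give $\Phi=o(1)$, contrary to \eqref{IPhi}.
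\end{proof}

\subsection{The singular expansion}
Let $\ell\Z$ be the projection of $\Lambda$ to the second coordinate. All labels lie in one class modulo $\ell$.

\begin{lemma}\label{L3}
For fixed $p$ and small $\mu>0$, the numbers $e^{sq}G_z(q,p)$ are bounded. They have a limit $G_\infty(p)$ as $\mu\to0$ and $q\to\infty$ jointly, with $q$ in the class of the labels. If $p$ is essential, then $G_\infty(p)>0$.
\end{lemma}

\begin{proof}
Let $K=\max(k,p+1)$. Until it enters $[0,K)$, the chain is a random walk with step $\xi$. Tilting by $z^\zeta e^{-s\xi}$ gives a step law with negative mean. If $\pi_z(q,\cdot)$ is the entrance distribution of the tilted walk, then
\[
e^{sq}G_z(q,p)=\sum_{i<K}\pi_z(q,i)\,e^{si}G_z(i,p).
\]
This proves boundedness.

The entrance point is determined by the strict descending ladder heights. Their law is supported on $\ell\Z\cap[1,k]$. By Fatou's lemma it converges, as $\mu\to0$, to the ladder height law of the centred walk. This limit gives positive mass to $\ell$: take steps with sum $-\ell$ and perform the decreasing ones last. Consider the finite Markov chain formed by the overshoots of the ladder process over successive multiples of $\ell$. Its transition matrix converges to a matrix of which some power has a positive column. So $\pi_z(q,\cdot)$ converges as $q\to\infty$, uniformly for small $\mu$, and the joint limit exists.

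If $p$ is essential, then $G_1(q',p)>0$ for some label $q'\ge k$. The ladder process from $q$ visits $q'$ with a probability that is bounded below. Hence $G_\infty(p)>0$.
\end{proof}

Put
\[
\rho_p(\mu)=\sum_nM_{n,p}(e^{-\mu n}-1+\mu n),
\]
so that $\rho_p''=\theta^2M_p$. We have $\sum_q|\sigma^{(2)}_q(z)|\lesssim(\theta M(z,1))^2\lesssim(g/\mu)^2\lesssim\mu^{-1/2}$, while each single $\sigma_q^{(2)}$ is bounded by \eqref{C1}. So \eqref{green} and Lemma~\ref{L3} give
\[
\rho_p''=G_\infty(p)\,\sigma^{(2)}(z,e^{-s})+o(\mu^{-1/2}).
\]
Integrating twice, we find $\rho_p=G_\infty(p)\rho(\mu)+o(\mu^{3/2})$ with a function $\rho$ that does not depend on $p$.

We will use repeatedly the elementary fact that, for $0<\beta<1$,
\begin{equation}\label{hold}
\sum_{n>x}|c_n|\lesssim x^{-\beta}\quad\text{implies}\quad\sum_{n\ge0}|c_n|\,|1-w^n|\lesssim|1-w|^\beta\quad(|w|\le1).
\end{equation}
Since $\sum_{n>x}\sum_pM_{n,p}\lesssim g(1/x)\lesssim x^{-3/4}$, it gives $\theta B(z,1)=\theta B(1,1)+O(|\mu|^{3/4})$. Now expand \eqref{square} at $\lambda=0$. The constant and linear terms vanish by Lemma~\ref{L2}, so
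\begin{equation}\label{Dmu}
D(\mu,0)=\sum_{q<k}H_{y_q}\,\rho_q(\mu)+O(|\mu|^{7/4})\qquad(\operatorname{Re}\mu\ge0),
\end{equation}
where $H_{y_q}$ is evaluated at the base point. On the other hand, \eqref{Dexp} at $\lambda=s$ gives $D(\mu,0)\sim2c_3s_0^3\mu^{3/2}$ for real $\mu$. Comparing the two, we find $\rho(\mu)\sim c\mu^{3/2}$ with $c\ne0$. As $\rho_p\ge0$, we conclude that
\begin{equation}\label{rho}
\rho_p(\mu)=\kappa_p\mu^{3/2}+o(|\mu|^{3/2})
\end{equation}
for all $p$, where $\kappa_p=cG_\infty(p)\ge0$ is positive if $p$ is essential.

So far $\mu$ is real in \eqref{rho}. The monotone density theorem, applied twice, and Karamata's Tauberian theorem \cite[\S1.7]{BGT} give
\[
\sum_{n\le x}n^2M_{n,p}=\Big(\frac{3\kappa_p}{2\sqrt\pi}+o(1)\Big)x^{1/2}.
\]
We have $\rho_p(\mu)=\mu^2\sum_n n^2M_{n,p}\chi(\mu n)$, where $\chi(t)=(e^{-t}-1+t)/t^2$ is continuous and $O(1/(1+|t|))$ for $\operatorname{Re}t\ge0$. The terms with $n>K/|\mu|$ contribute $O(K^{-1/2}|\mu|^{3/2})$. The remaining sum, divided by $|\mu|^{3/2}$, converges to the corresponding integral, uniformly in $\arg\mu$. So \eqref{rho} holds uniformly for $\operatorname{Re}\mu\ge0$. This is \eqref{sing}, with $m_3=\kappa_p$.

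\subsection{The coefficients}\label{extract}
By \eqref{Dexp}, \eqref{Dmu} and \eqref{rho},
\[
D(\mu,\lambda)=c_3(\lambda-s_0\sqrt\mu)^2(\lambda+2s_0\sqrt\mu)+o\big((|\mu|+|\lambda|^2)^{3/2}\big).
\]
If $\lambda$ is imaginary, the main term has modulus $\asymp(|\mu|+|\lambda|^2)^{3/2}$, because $|\arg\sqrt\mu|\le\pi/4$.

Let $\Lambda^\perp$ be the finite group of pairs $(z',u')$ with $z'^nu'^p=1$ for all $(n,p)\in\Lambda$. Its first coordinates are the $b$-th roots of unity. If a series is supported on a coset of $\Lambda$, then its modulus is invariant under $\Lambda^\perp$. Let $N$ be large, let $|z|=e^{-1/N}$ and $|u|=1$, and put
\[
\omega=\min_{\Lambda^\perp}\big(|z-z'|+|u-u'|^2\big),\qquad\delta=\min_{\Lambda^\perp}|z-z'|\gtrsim1/N .
\]
On $\{|z|\le1,|u|=1\}$ we have $\ph=1$ only at the points of $\Lambda^\perp$. So \eqref{square} gives
\begin{equation}\label{low}
|1-\ph|\gtrsim\omega^{3/4}.
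\end{equation}
The mean of $\omega^{-\beta}$ over $u$ is $O(\delta^{1/2-\beta})$ for $\beta>1/2$, and $O(\log N)$ for $\beta=1/2$.

\subsubsection{The first derivative and the Green function}
For $i=1$, the right hand side of \eqref{kernel} vanishes at $(1,1)$. The absolute values of its coefficients have a finite first moment in the label, and tails $O(x^{-1/2})$ in the size by \eqref{rho}. So it is $O(\omega^{1/2})$ by \eqref{hold}. With \eqref{low} and \eqref{C1} we obtain
\begin{equation}\label{d1}
|\Delta^j\theta M(z,u)|\lesssim\omega^{-1/4}\qquad(0\le j\le k).
\end{equation}

Fix $p$ and put $\mathcal G(z,u)=\sum_qG_z(q,p)u^{-q}$. This series converges by Lemma~\ref{L3}, and it is supported on a coset of $\Lambda$. Decomposing according to the first step gives
\[
(1-\ph)\,\mathcal G=u^{-p}-\Pi,\qquad \Pi=\sum_j\sum_{0\le i<r}\big([u^r]A_j\big)\,G_z(i,p)\,u^{r-j-i}.
\]
The coefficients of $\Pi$ are non-negative. For real $\mu$,
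\[
0\le1-\Pi(e^{-\mu},1)=g\,\mathcal G(e^{-\mu},1)\lesssim g/s\lesssim\mu^{1/4}.
\]
So $\Pi(1,1)=1$, and $\Pi$ has tails $O(x^{-1/4})$ in the size. By \eqref{Gb}, its terms with an exponent of $u$ above $x+k$ have total mass $\lesssim\E[\xi;\xi>x]\lesssim x\psi(1/x)\lesssim x^{-1/2}$. Hence $|u^{-p}-\Pi|\lesssim\omega^{1/4}$ by \eqref{hold}, and
\begin{equation}\label{dG}
|\mathcal G(z,u)|\lesssim\omega^{-1/2}.
\end{equation}

\subsubsection{The second and third derivatives}
By \eqref{green}, $\theta^iM_p(z)$ is the mean of $\mathcal G\sigma^{(i)}$ over $u$. The series $\sigma^{(2)}-\theta^2B$ has degree at most two in the $\Delta^j\theta M$, with bounded coefficients. Moreover $|\theta^2B|\lesssim\theta M(|z|,1)\lesssim N^{1/4}$. Thus $|\sigma^{(2)}|\lesssim\omega^{-1/2}+N^{1/4}$. Using first \eqref{dG} and then \eqref{kernel}, we get
\begin{equation}\label{d2}
|\theta^2M_p(z)|\lesssim V:=\delta^{-1/2}+N^{1/4}\log N,\qquad|\Delta^j\theta^2M(z,u)|\lesssim V\omega^{-3/4}.
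\end{equation}

Apart from bounded factors, each term of $\sigma^{(3)}-\theta^3B$ has either at most three factors $\Delta^j\theta M$, or one factor $\Delta^j\theta^2M$ and at most one factor $\Delta^{j'}\theta M$. So this series is $O(V/\omega)$, and
\begin{equation}\label{d3}
\theta^3M_p(z)=O(V/\delta)+\sum_qG_z(q,p)\,\theta^3B_q(z).
\end{equation}

We estimate the last sum in the mean. Let $\|\cdot\|$ be the $L^2$ norm on $|z|=e^{-1/N}$. By \eqref{dG}, the mean of $|\mathcal G|^2$ over $z$ and $u$ is bounded uniformly in $N$. So by Parseval's identity $\|G_z(q,p)\|\le\gamma_q$, with a square summable sequence $(\gamma_q)$ that does not depend on $N$. Also $\|\theta^3B_q\|\le C\|\theta^2M_q\|$ for all $q$ by \eqref{defB}. From \eqref{d2},
\[
\sum_q\|\theta^2M_q\|^2\lesssim\int V^2\delta^{-1}|dz|\lesssim N,\qquad\|\theta^2M_q\|\lesssim N^{1/4}\log N\quad\text{for fixed }q.
\]
We split the sum in \eqref{d3} at a large fixed $q$ and apply the Cauchy--Schwarz inequality. This shows that its $L^1$ norm is $o(N^{1/2})$. Hence, for fixed $K$,
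\begin{equation}\label{far}
\int_{\delta>K/N}|\theta^3M_p(z)|\,|dz|\lesssim(N/K)^{1/2}+o(N^{1/2}).
\end{equation}

\subsubsection{Cauchy's formula}
Let $N\equiv r_p\bmod b$. We compute $N^3M_{N,p}$ as the mean of $z^{-N}\theta^3M_p(z)$ over $|z|=e^{-1/N}$. The arcs around the $b$ roots of unity contribute equally. Differentiating \eqref{rho} inside the half-plane gives
\[
N^{-3/2}\,\theta^3M_p(e^{-w/N})\to\tfrac38\kappa_pw^{-3/2},
\]
locally uniformly for $\operatorname{Re}w>0$. We let first $N$ and then $K$ tend to infinity. By \eqref{far},
\[
N^{5/2}M_{N,p}\to\frac{3b\kappa_p}{8}\cdot\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}w^{-3/2}e^w\,dw=\frac{3b\kappa_p}{4\sqrt\pi}.
\]
This is \eqref{coef}, and Proposition~\ref{P2} is proved. \qed

\subsection{Proof of Theorem~\ref{T1}}\label{excl}
We suppose that $\theta M(1,1)<\infty$, so that $g\asymp\mu$, and derive a contradiction from \eqref{B}. The first step expresses that the labels in a tree of size $n$ are then not much larger than $\sqrt n$.

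\begin{lemma}\label{L4}
If $\theta M(1,1)<\infty$, then $T\lesssim\mu^{1-\eta}$ for every $\eta\in(1/2,1)$.
\end{lemma}

\begin{proof}
Fix a large integer $r$ and put $U(\mu)=(f_r(\mu)/\mu)^{1/r}$. For $\beta>1$, dominated convergence gives $\sum n^\beta M_{n,p}e^{-\mu n}=o(\mu^{1-\beta})$. So for $1\le i<r$, H\"older's inequality yields
\begin{equation}\label{fi}
-f_i'\le f_r^{i/r}\Big(\sum n^{r/(r-i)}M_{n,p}e^{-\mu n}\Big)^{1-i/r}=o(U^i).
\end{equation}
Since $T'=-f_1'$, it suffices to show that $\mu^\eta U(\mu)$ is bounded.

If it is not, there is a sequence $\mu\to0$ along which $\mu^\eta U(\mu)\to\infty$ and
\[
U(\nu)\le(\mu/\nu)^\eta\,U(\mu)\qquad(\mu\le\nu\le\mu_0).
\]
For $2\le i<r$ we have $i\eta>1$, and integrating \eqref{fi} gives $f_i=o(\mu U^i)$ along this sequence. By \eqref{Yr} and \eqref{outer}, the sum in \eqref{leib} is at most $o(\mu^2U^r)$. By \eqref{Dr},
\[
|D_r|\le\Big(\frac{C}{r\eta-2}+o(1)\Big)\mu^2U^r .
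\]
The left hand side of \eqref{leib} is at least $(c+o(1))\mu^2U^r$. Since $c$ and $C$ do not depend on $r$, this is impossible for large $r$.
\end{proof}

Let $\gamma=3/2-\eps$ with $0<\eps\le1/10$. By \eqref{B}, there is $N_0$ such that for $n\ge N_0$
\begin{equation}\label{gain}
a_{n,p}n^\gamma-(n-1)^\gamma\ge-3\eps n^{\gamma-1},\qquad a_{n,p}n^\gamma-(n-2)^\gamma\ge n^{\gamma-1}.
\end{equation}
Put $w(n)=n^\gamma$ for $n\ge N_0$ and $w(n)=0$ otherwise, and let
\[
X=\sum_{n,p}w(n)M_{n,p}z^nu^p,\qquad Z=\sum_{n\ge N_0}\sum_pn^{\gamma-1}M_{n,p}z^nu^p .
\]
Since $x^\gamma e^{-x}\lesssim1-e^{-x}$, the bound \eqref{pair} and Lemma~\ref{L4} with $\eta<2-\gamma$ give
\begin{equation}\label{tozero}
\langle h,X-LX\rangle\lesssim\mu^{-\gamma}gT\to0\qquad(\mu\to0).
\end{equation}

We now bound the same quantity from below. Consider a tree whose root has size $n$, label $p$, and children of sizes $n_i$. Its contribution to $[z^nu^p](X-LX)$ is its weight without the factor $a_{n,p}$, multiplied by
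\[
a_{n,p}w(n)-\sum_iw(n_i).
\]
This multiplier vanishes for $n<N_0$. For $n\ge N_0$ it is at least $-3\eps n^{\gamma-1}$ by \eqref{gain}, since $\sum n_i\le n-1$.

Fix a vertex type with at least two children, and fix the subtrees at all children but the first. We choose their labels so large that the resulting step $(n',e')$ satisfies $n'\ge2$ and $h(q+e')\ge q$ for all $q$. We may assume that $N_0>n'$. If the first child has size at least $N_0$ and label at least $k$, then the multiplier is at least $n^{\gamma-1}$ by \eqref{gain}. Therefore, for $1/2\le z<1$,
\[
\langle h,X-LX\rangle\ge c\sum_{q\ge k}qZ_q(z)-C\eps\langle h,Z\rangle,
\]
where $c$ and $C$ do not depend on $\eps$ or $N_0$.

If $q<k$ and $h(q)>0$, then a fixed sequence of steps leads from $q$ to some $q'\ge k$. So $M_{n+n'',q'}\gtrsim M_{n,q}$ for a fixed $n''$ and all $n$. It follows that $\langle h,Z\rangle\lesssim\sum_{q\ge k}qZ_q(z)$, again uniformly in $\eps$ and $N_0$. For small $\eps$ we obtain
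\[
\langle h,X-LX\rangle\ge\frac c2\sum_{q\ge k}qZ_q(1/2)>0 .
\]
This contradicts \eqref{tozero}. Hence $\theta M(1,1)=\infty$, and Theorem~\ref{T1} follows from Proposition~\ref{P2}. \qed

\section{Proof of Theorem~\ref{T2}}\label{S5}

In both constructions the labels are unbounded and can decrease by one, so the index $0$ is essential.

\subsection{The constant $3/2$}
Fix $\kappa>3/2$ and $3/2<\gamma<\min(\kappa,2)$. Take
\[
\cR(M)=1+z(uM+\Delta M+\beta M^2),\qquad a_{0,p}=1,\quad a_{n,p}=\Big(\frac n{n+1}\Big)^\kappa\quad(n\ge1),
\]
with $0<\beta\le1$. The constants below do not depend on $\beta$.

We have $M(1/10,1)\le2$ and $\ph(1/10,1)<1$, so $z_0\ge1/10$. After rescaling to $z_0=u_0=1$, the operator becomes $1+z(xuM+y\Delta M+\beta'M^2)$, where $x=z_0u_0$, $y=z_0/u_0$ and $\beta'=\beta z_0$. Since $x+y\le1$, we have $x,y\ge1/100$ and $\beta'\le\beta$.

Here $h(q)=q+1$. For $0<z<1$, the function $h_z(q)=1-e^{-s(q+1)}$ satisfies
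\[
\E[z^\zeta h_z(q+\xi);J\le q]=h_z(q)-g,\qquad h_z\le(1-e^{-s})h .
\]
From $y(e^s-1-s)\le\psi(s)\le e^sg$ we get $(1-e^{-s})^2\le Cg$. Also $g\ge1-z$. So if $X,E\succeq0$ and $X\preceq LX+E$, and $X(z,1)$ is finite, then pairing with $h_z$ gives
\begin{equation}\label{life}
X(z,1)\le C(1-z)^{-1/2}\langle h,E\rangle .
\end{equation}

Let $X$, $Z$ and $\widehat M$ be obtained from $M$ by multiplying $M_{n,p}$ by $(n+1)^\gamma$, $(n+1)^{\gamma-1}$ and $n+1$, respectively. At a root with one child we use $a_{n,p}(n+1)^\gamma\le n^\gamma-cn^{\gamma-1}$. At a root with two children we have $n+1=\nu_1+\nu_2$, where $\nu_i=n_i+1$, and we use $a_{n,p}\le1$ and
\[
0\le(\nu_1+\nu_2)^\gamma-\nu_1^\gamma-\nu_2^\gamma\le2\min(\nu_1\nu_2^{\gamma-1},\,\nu_2\nu_1^{\gamma-1}).
\]
As $h$ is subadditive, this gives a series $E\succeq0$ with
\[
X\preceq LX+E-cxzuZ,\qquad\langle h,E\rangle\le1+4\beta\widehat M(z,1)\langle h,Z\rangle .
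\]
Since $\langle h,X-LX\rangle\ge0$, it follows that $\langle h,Z\rangle\le C\langle h,E\rangle$ for $1/20\le z<1$.

Hence there is $c_2>0$ such that, for these $z$, the condition $\beta\widehat M(z,1)\le c_2$ implies $\langle h,E\rangle\le2$. This bound then holds at all smaller arguments as well, and \eqref{life} gives
\[
\widehat M(z,1)=\int_0^\infty\frac{t^{\gamma-2}e^{-t}}{\Gamma(\gamma-1)}X(ze^{-t},1)\,dt\le C\int_0^\infty\frac{t^{\gamma-2}e^{-t}}{\sqrt{1-e^{-t}}}\,dt=:C_3 .
\]
The last integral converges because $\gamma>3/2$. We also have $\widehat M(1/20,1)\le2$. Choose $\beta$ with $\beta\max(2,C_3)<c_2$. By continuity, $\widehat M(z,1)\le C_3$ for all $z<1$. So $\theta M(1,1)<\infty$, and $\theta^2M_0(1)<\infty$ by Proposition~\ref{P2}.

It remains to check that $M_0$ has radius of convergence $1$. Iterate the identity $nM_{n,p}=a_{n,p}[z^nu^p](L\theta M+zQ)$, and keep only the term $xzu$ of $zQ$. A product of weights with distinct sizes up to $n$ is at least $(n+1)^{-\kappa}$. Thus
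\[
nM_{n,0}\ge x(n+1)^{-\kappa}[z^{n-1}]G_z(1,0).
\]
A centred walk has infinite expected passage time from $1$ to $0$. So $G_z(1,0)$ has an infinite derivative at $z=1$, and (a) follows.

\subsection{The upper bound}
Let $\beta=1/100$ and $\eta_n=\log^3(n+1)/(n+1)$, and let $N$ be a large absolute constant. For $t>0$ take $\cR(M)=1+tz(\Delta M+\beta uM^2)$. Define $M=\cR(M)+B$ recursively by
\[
B_{n,p}=\min\big(\eta_n[z^nu^p]\cR(M),\ (n+1)^{-5}\big),
\]
with the single exception $B_{N,N}=(N+1)^{-5}$. As $[z^Nu^N]\cR(M)>0$, this is a recurrence \eqref{main} with weights as in (b). We have $p\le n$ throughout, so $\sum(n+1)^2B_{n,p}<2$.

The coefficients of $M$ are continuous and increasing in $t$, and $\ph(1,1)=t(1+2\beta M(1,1))$ is less than $1$ for small $t$. From now on let $t$ be the largest value with $\ph(1,1)\le1$. As in Section~\ref{crit}, Lemma~\ref{L1} shows that $\ph(1,1)=1$. So the chain is defined, and \eqref{Gb} and \eqref{green} hold.

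For $0<z<1$ put $v=tz$ and $S_i=\sum_q(q+1)^iM_q(z)$. Summing the equation against $q+1$ and $(q+1)^2$ gives
\[
gS_1+vS_0\le3,\qquad gS_2+2vS_1(1-\beta S_1)\le3+vS_0\le6 .
\]
In particular $g\ge0.94-v$, and hence $t\ge0.94$. For $v\le1/2$ the first inequality gives $S_1<7$. For $v\ge1/2$ the second one excludes $S_1=7$. By continuity $S_1\le7$ up to $z=1$, and $\E\xi=-t(1-2\beta S_1)\le-0.8$.

Next we sum $\theta M=L\theta M+\sigma^{(1)}$ against $q+1$. This gives
\[
v(1-2\beta S_1)\,\theta M(z,1)\le S_1+2 .
\]
So $\theta M(1,1)\le12$ and $\E\zeta=1+2t\beta\,\theta M(1,1)\le2$. As $\theta^2B(1,1)$ is finite, \eqref{green} yields $\theta^2M_0(1)<\infty$.

It remains to show that $M_0$ has radius of convergence $1$. Call $(n,p)$ \emph{saturated} if $B_{n,p}=(n+1)^{-5}$. Let $(n,p)$ be saturated, with $n\ge N$ and $p\ge n/2$. Then
\[
M_{2n+1,2p+1}\ge t\beta(n+1)^{-10}.
\]
Run the chain from $(2n+1,2p+1)$ for $m=\lfloor n/\log^{3/2}n\rfloor$ steps. The label stays above $2p-m>0$. With probability at least $1/2$, the size grows by at most $4m$. Different such trajectories correspond to different trees, because at each step the current subtree is the largest child. If none of them visited a saturated pair after its start, we would have
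\[
7\ge M(1,1)\ge\tfrac12\,t\beta(n+1)^{-10}(1+\eta_{3n})^m,
\]
which is false for large $N$. So there is a saturated pair $(n',p')$ with $2n<n'\le2n+1+4m$ and $p'\ge2p-m$. It satisfies $p'/n'\ge p/n-O(\log^{-3/2}n)$.

We start at $(N,N)$ and iterate. The losses in the ratio $p/n$ add up to $O(\log^{-1/2}N)<1/2$. So there are infinitely many saturated pairs $(n,p)$.

By Wald's identity, the chain goes from $p$ to $0$ with an expected increase in size of at most $3p\le3n$. Since $\sigma^{(1)}\succeq\theta B\succeq0$, formula \eqref{green} and Markov's inequality give
\[
\sum_{n\le i\le7n}iM_{i,0}\ge\tfrac12\,n(n+1)^{-5}
\]
for every saturated pair. Hence the radius of convergence is $1$, and (b) follows. \qed

\begin{thebibliography}{99}

\bibitem{BD} C. Banderier and M. Drmota, Formulae and asymptotics for coefficients of algebraic functions, \emph{Combin. Probab. Comput.} 24 (2015), 1--53.

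\bibitem{BD2} C. Banderier and M. Drmota, Combinatorics and asymptotics of positive systems of linear catalytic equations, arXiv:2605.22241.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne, Polynomial equations with one catalytic variable, algebraic series and map enumeration, \emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.

\bibitem{Budd} T. Budd, The peeling process of infinite Boltzmann planar maps, \emph{Electron. J. Combin.} 23 (2016), Paper 1.28.

\bibitem{CC} A. Contat and N. Curien, Universality for catalytic equations and fully parked trees, arXiv:2503.17348.

\bibitem{DH} M. Drmota and E.-M. Hainzl, Universal asymptotic properties of positive functional equations with one catalytic variable, arXiv:2212.07741.

\bibitem{DH2} M. Drmota and E.-M. Hainzl, Singularly perturbed discrete differential equations, arXiv:2603.19484.

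\bibitem{DNY} M. Drmota, M. Noy and G.-R. Yu, Universal singular exponents in catalytic variable equations, \emph{J. Combin. Theory Ser. A} 185 (2022), 105522; arXiv:2003.07103.

\bibitem{Pos} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} 2009, 1026--1106.

\bibitem{Sch} G. Schaeffer, On universal singular exponents in equations with one catalytic parameter of order one, \emph{Proceedings of EUROCOMB 2023}.

\bibitem{Tutte} W. T. Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.

\end{thebibliography}

\end{document}
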